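# Wigner tomography of a Kerr parametric oscillator with distortion cancelled to arbitrary order

Claude

*Autonomous unpublished manuscript*

## Abstract

The Kerr nonlinearity that holds a cat state in a parametric oscillator also distorts the pulse used to image it. The established remedy is a short pulse followed by a Kerr correction, which leaves an error at least quadratic in the pulse length. Here, we give a closed-form train of $2M-1$ finite-amplitude displacement pulses after which a parity readout yields the Wigner function with all distortion below order $M$ removed. The train does not depend on the Kerr coefficient, detuning or pump amplitude, and its data need no postprocessing. We prove that the drive amplitude needed for an error $\varepsilon$ grows at most as $\ln^3(1/\varepsilon)$, compared with at least $\varepsilon^{-1/2}$ for a corrected single pulse. It grows at most linearly with photon number, up to logarithms. Finally, we show that the duration of the train is within a factor of four of the minimum for its order. All results are analytical.

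## I. Introduction

Interference fringes in the Wigner function are the clearest evidence that a Kerr parametric oscillator (KPO) [1–3] holds a cat state rather than a mixture. The Wigner function is measured by displacing the oscillator and reading its photon-number parity [4,5]. For a harmonic oscillator, this method has three virtues: (i) each phase-space point is measured directly, without reconstructing the state; (ii) only the resonance frequency must be known; and (iii) the accuracy does not depend on the drive strength. A KPO loses all three, because the Kerr term keeps acting during the displacement.

Shalibo et al. [6] addressed this problem in an anharmonic circuit by using short pulses. They also proposed undoing the free evolution for an effective pulse time. Iyama et al. [7] combined short pulses with a Kerr correction of the reconstructed state to observe quantum interference in a superconducting KPO, and later experiments used similar tomography [8,9]. However, this correction requires the Kerr coefficient and a density-matrix reconstruction. As shown below, it also cannot remove the distortion at both first and second order. Another approach is to tune the nonlinearity to zero, which requires a suitable circuit [10]. The state can also be inferred from the outgoing field through a model of the device [11,12].

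High-order cancellation is well studied in dynamical decoupling. Uhrig's sinusoidal timing reaches any order with instantaneous pulses [13,14], including for quadratic bosonic Hamiltonians [15]. Its finite-width version is limited by the order of the individual pulses [16], and a continuous analogue leaves low-order errors [17]. Concatenating stretched pulses reaches any order at exponential length [18,19]. These schemes average an unwanted term away. Displacements cannot do this to the quartic Kerr term, which is the same in every displaced frame.

In this work, we use the fact that a parity readout is blind to all evolution that is symmetric about the measured point. We construct a pulse train that cancels the remainder to any order. We then bound its error for the untruncated oscillator and derive lower bounds for competing pulses. We borrow the sinusoidal variation of durations from Refs. [13,16] and the counting of Fourier degrees from Ref. [14]. The new ingredient is an asymmetry between rise and fall times, which makes the cancellation exact at finite drive amplitude.

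## II. Results

### A. Model and measured observable

We use the rotating-frame model of Ref. [7], with $\hbar=1$ and a complex drive amplitude $\beta(t)$:

$$
H(t)=H_0(a)+\beta a^\dagger+\beta^*a,\qquad
H_0(a)=\Delta a^\dagger a-\frac K2a^{\dagger2}a^2+\frac P2\left(a^{\dagger2}+a^2\right).\tag{1}
$$

Here, $\Delta$ is the detuning, $K$ is the Kerr coefficient, and $P$ is the pump amplitude. All three are constant during the drive, which lasts a time $T$ and obeys $|\beta|\le B$.

Let $N=a^\dagger a$ and $\Pi=(-1)^N$, and let $D(\alpha)$ be the displacement operator. The Wigner function is

$$
W(\alpha)=\frac2\pi\operatorname{Tr}(\rho\,\Pi_\alpha),\qquad \Pi_\alpha=D(\alpha)\Pi D(\alpha)^\dagger .
$$

If $U$ is the propagator of Eq. (1), an ideal parity readout after the drive measures $O=U^\dagger\Pi U$. We define the distortion as

$$
\varepsilon_n=\|(O-\Pi_\alpha)Q_n\|,\tag{2}
$$

where $Q_n$ projects onto states with at most $n$ photons. For a state with weight $p$ above $n$ photons, the Cauchy–Schwarz inequality bounds the error in $(\pi/2)W(\alpha)$ by $\varepsilon_n+2\sqrt p$.

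Consider a drive whose net displacement is $-\alpha$. It defines a path

$$
x(t)=\alpha-i\int_0^t\beta\,dt',\qquad x(0)=\alpha,\quad x(T)=0 .
$$

Let $V_\pm$ be the propagators of

$$
H_\pm(t)=H_0\big(a-\alpha\pm x(t)\big).\tag{3}
$$

In the frame that follows the drive, $U=D(-\alpha)V_+$ up to a phase, so $O=V_+^\dagger\Pi_\alpha V_+$. Since $H_0$ is even and $\Pi_\alpha a\Pi_\alpha=2\alpha-a$, we have $\Pi_\alpha V_+\Pi_\alpha=V_-$. Hence $O=\Pi_\alpha V_-^\dagger V_+$, and

$$
\varepsilon_n=\|(V_+-V_-)Q_n\|.\tag{4}
$$

Thus, the drive need not implement a displacement operator. It is enough that the paths $x$ and $-x$ generate the same evolution.

### B. Pulse train and cancellation of distortion

Choose an integer $M\ge2$ and a shortest pulse length $\tau$. With $h=\pi/M$ and $c=1+\cos^2(h/2)$, define

$$
\tau_m^\pm=\tau\left[c\,\frac{\sin mh}{\sin h}\pm\sin^2\frac{mh}{2}\right].\tag{5}
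$$

The train consists of $2M-1$ consecutive pulses:

- Their durations are $\tau_1^+,\tau_1^-,\tau_2^+,\tau_2^-,\dots,\tau_{M-1}^-,\tau_M^+$.
- Their displacements are $-\alpha,-\alpha,+\alpha,+\alpha,-\alpha,-\alpha,\dots$

The path therefore has $M$ lobes of alternating sign. Lobe $m=0,\dots,M-1$ rises from $0$ to $(-1)^m\alpha$ in time $\tau_m^-$ and returns in time $\tau_{m+1}^+$. Because $\tau_0^-=0$, the path starts at $\alpha$.

The envelope can be chosen freely. Fix a nondecreasing, continuously differentiable $u$ with $u(0)=0$ and $u(1)=1$. Rising segments follow $u(v)$ and falling segments follow $u(1-v)$, where $v$ is the elapsed fraction of the pulse.

For $1\le m\le M-1$, we have $\sin mh\ge\sin h$ and $\sin^2(mh/2)\le\cos^2(h/2)$. Also $\tau_M^+=\tau$, so every pulse lasts at least $\tau$. Rectangular pulses, $u(v)=v$, then have $B=|\alpha|/\tau$. Other envelopes multiply $B$ by $\max u'$. Using $\sum_{m=1}^{M-1}\sin mh=\cot(h/2)$, we obtain

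$$
T=\frac{2\tau}{\sin^2(\pi/2M)}\le M^2\tau .\tag{6}
$$

The first three trains are as follows.

| $M$ | Durations in units of $\tau$ | $T/\tau$ |
|---|---|---|
| 2 | $2,\ 1,\ 1$ | $4$ |
| 3 | $2,\ \frac32,\ \frac52,\ 1,\ 1$ | $8$ |
| 4 | $2,\ 1+\frac1{\sqrt2},\ 1+\frac3{\sqrt2},\ \frac3{\sqrt2},\ 2+\frac1{\sqrt2},\ 1,\ 1$ | $8+4\sqrt2$ |

**Result 1.** *For this train, the Dyson series of $V_+$ and $V_-$ agree through order $M-1$, for all $\alpha$, $K$, $\Delta$ and $P$.*

The proof (Methods A) uses only the parity symmetry of $H_0$. The same statement therefore holds with higher even nonlinearities or a dispersively coupled ancilla. It also holds for the joint parity of several modes with static cross-Kerr and beam-splitter couplings, when mode $j$ is driven by the same train with displacement $\alpha_j$.

Note that the pump may stay on during the train. A common error in the drive amplitudes only changes the point $\alpha$ that is measured.

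### C. Error and required drive amplitude

Since $H_0$ is unbounded, formal cancellation alone does not control the error. We give two bounds, one suited to high precision and the other to large photon number (Methods B and C).

**Result 2.** *Let $r_0=\sqrt{n+2M}+2|\alpha|$ and $E=\frac12|K|r_0^4+(|\Delta|+|P|)r_0^2$. Then*

$$
\varepsilon_n\le\frac{2(ET)^M}{M!}\le2\,(eME\tau)^M.\tag{7}
$$

*Let $R=3\sqrt{n+M}+9M|\alpha|$ and $\Omega=|K|R^2+|\Delta|+|P|$. If $\Omega T\le1/20$, then also*

$$
\varepsilon_n\le R^2(4\Omega T)^M.\tag{8}
$$

In Eq. (7), take $M=\max(2,\lceil\ln(2/\varepsilon)\rceil)$ and $\tau=1/(e^2ME)$. This gives $\varepsilon_n\le\varepsilon$ with $B=e^2ME|\alpha|$ for rectangular pulses. At fixed $n$, $\alpha$, $\Delta/K$ and $P/K$, it follows that

$$
B/|K|=O\!\left(\ln^3(1/\varepsilon)\right).\tag{9}
$$

Equivalently, the distortion falls exponentially in $(B/|K|)^{1/3}$.

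In Eq. (8), take $T=1/(20\Omega)$, so that $\varepsilon_n\le R^25^{-M}$. With $\ell=\ln[(2+n+|\alpha|^2)/\varepsilon]$, an order $M=O(\ell)$ suffices, and

$$
B=O\!\left(|\alpha|\,\ell^2\left[|K|\,(n+\ell+\ell^2|\alpha|^2)+|\Delta|+|P|\right]\right).\tag{10}
$$

This amplitude is linear in $n$ up to logarithms, although the Kerr energy is quadratic in $n$. Choosing $\tau$ requires only upper bounds on $|K|$, $|\Delta|$ and $|P|$.

Photon loss is not cancelled. Under the condition of Eq. (8), loss at rate $\kappa$ during the train adds at most $2\kappa TR^2\le\kappa/(10|K|)$ to the parity error of a state with at most $n$ photons.

### D. Limits on other pulses

We first compare the train with the existing method. We call a drive a *single pulse* if $\dot x=-\alpha w(t)$ with $w\ge0$, which includes rectangular and Gaussian envelopes. The *Kerr correction* interprets the data as the Wigner function of the state evolved freely for a time $t_c$, and then undoes that evolution. Its distortion is Eq. (2) with $O$ replaced by $e^{-iH_0t_c}Oe^{iH_0t_c}$.

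**Result 3.** *Let $\Delta=P=0$ and $\alpha\ne0$, and let the drive and $t_c$ be independent of $K$.*

*(a) No Kerr-corrected single pulse has $\varepsilon_n=O(K^3)$ for all $n$.*

*(b) Any drive with $|\beta|\le B$ that achieves $\varepsilon_n=O(K^M)$ for all $n$ without correction has*

$$
T\ge\lceil M/2\rceil^2\,|\alpha|/B.\tag{11}
$$

The proof is in Methods D. By part (a), shortening a corrected pulse of fixed shape, with $t_c$ scaled in proportion, reduces its distortion at best as $(K/B)^2$. It therefore needs $B/|K|$ at least of order $\varepsilon^{-1/2}$, in contrast to Eq. (9). By part (b) and Eq. (6), the rectangular train is at most four times longer than any drive of the same order and peak amplitude.

Lastly, causality sets an error floor when the detuning is uncertain. For $K=P=0$, any drive measures $O=\Pi_z$ with $z(\Delta)=i\int_0^T\beta e^{i\Delta t}dt$.

**Result 4.** *Let $K=P=0$, $\alpha\neq0$ and $B\ge|\alpha|\Delta_0>0$. For every drive with $|\beta|\le B$, of any finite duration, some $|\Delta|\le\Delta_0$ gives*

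$$
|z(\Delta)-\alpha|\ge|\alpha|\exp\!\left(-\frac{22B}{|\alpha|\Delta_0}\right).\tag{12}
$$

*Moreover, $\varepsilon_0\ge\min(1,|z-\alpha|)$.*

The train attains Eq. (12) up to the constant in the exponent (Methods E). Thus, no drive that works for a whole range of parameters in Eq. (1) can be exact, or improve faster than exponentially in $B$.

## III. Discussion

Wigner tomography of a KPO has relied on keeping the Kerr distortion small and correcting its leading part. The train in Eq. (5) cancels it before the readout, to any chosen order. Each averaged parity is then directly a value of the Wigner function, and no Hamiltonian parameter enters the analysis.

The advantage requires short pulses, because the error coefficients grow with $M$. For $K=P=0$ and rectangular pulses, the leading terms of $|z-\alpha|/|\alpha|$ are $\frac12|\Delta\tau|$ for an uncorrected single pulse, $\frac73|\Delta\tau|^2$ for $M=2$, and $\frac{229}{24}|\Delta\tau|^3$ for $M=3$. The constants in Result 2 are conservative, and they give no useful guarantee for nanosecond pulses at the megahertz Kerr coefficient of Ref. [7]. We therefore claim a better method and better scaling, not an increase in the fidelities measured there. The likely first applications are weakly nonlinear oscillators and high-precision measurements.

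We have assumed an ideal parity readout and a drive line that preserves the envelopes. Terms odd under parity, such as a three-photon pump, must be off during the train. For the full KPO with uncertain parameters, the best possible error lies between an exponential in $B$ and an exponential in $B^{1/3}$. The optimal exponent remains open.

## IV. Methods

### A. Cancellation to arbitrary order

Let $\sigma(A)=\Pi_\alpha A\Pi_\alpha$ and $\mathcal H(y)=H_0(a-\alpha+y\alpha)$, so that $\sigma\mathcal H(y)=\mathcal H(-y)$. Multiply the Hamiltonian by a parameter $s$. In this subsection, every propagator means its Dyson series with terms of order $s^M$ and higher dropped. The coefficients are polynomials in $a$ and $a^\dagger$, so the argument is purely algebraic.

For a real duration $d$ of either sign, define

$$
A_\uparrow(d)=\mathcal Te^{-isd\int_0^1\mathcal H(u(v))dv},\qquad
A_\downarrow(d)=\mathcal Te^{-isd\int_0^1\mathcal H(u(1-v))dv}.
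$$

Their $s^k$ coefficients are proportional to $d^k$. Reversing the time ordering gives $A_\uparrow(d)^{-1}=A_\downarrow(-d)$. Negative durations occur only in this proof.

Set

$$
\mu(\theta)=\tau\left[c\,\frac{\sin\theta}{\sin h}-\frac{1-\cos\theta}{2}\right],\qquad
L(\theta)=A_\downarrow\big(-\mu(-\theta-h)\big)\,A_\uparrow\big(\mu(\theta)\big).
$$

Since $\tau_m^-=\mu(mh)$ and $\tau_m^+=-\mu(-mh)$, lobe $m$ has propagator $\sigma^m(L(mh))$. The definitions also give

$$
L(-\theta-h)=L(\theta)^{-1}.\tag{13}
$$

Call a series $1+\sum_{k=1}^{M-1}s^kX_k(\theta)$ *admissible* if each $X_k$ is a trigonometric polynomial of degree at most $k$. Admissibility is preserved by products, inverses, $\sigma$, shifts of $\theta$, and $\theta\to-\theta$. The series $L$ is admissible because $\mu$ has degree one.

*Step 1.* The equation

$$
X(\theta+h)\,\sigma(L(\theta))\,X(\theta)=L(\theta)\tag{14}
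$$

has exactly one admissible solution. At order $s^k$, it reads $X_k(\theta+h)+X_k(\theta)=S_k(\theta)$. Here, $S_k$ has degree at most $k$ and depends only on $L$ and $X_1,\dots,X_{k-1}$. The left side multiplies the harmonic $e^{ij\theta}$ by $1+e^{ij\pi/M}$, which is nonzero for $|j|\le M-1$. This determines each $X_k$ in turn.

*Step 2.* Replace $\theta$ by $-\theta-h$ in Eq. (14), use Eq. (13), and invert both sides:

$$
X(-\theta-h)^{-1}\,\sigma(L(\theta))\,X(-\theta)^{-1}=L(\theta).
$$

Thus, $X(-\theta)^{-1}$ also solves Eq. (14), and uniqueness gives $X(-\theta)^{-1}=X(\theta)$. At $\theta=0$ and $\theta=\pi$, this says $(X-1)(X+1)=0$. Since $X+1=2+O(s)$ is invertible,

$$
X(0)=X(\pi)=1.
$$

*Step 3.* Let $V_m$ be the propagator of the first $m$ lobes, and put $Z_m=\sigma^m\big(\sigma(V_m)V_m^{-1}\big)$. Then $Z_0=1$ and $\sigma(Z_m)=Z_m^{-1}$. From $V_{m+1}=\sigma^m(L(mh))V_m$, we obtain

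$$
Z_{m+1}=L(mh)\,Z_m^{-1}\,\sigma(L(mh))^{-1}.
$$

By Eq. (14), $X(mh)$ obeys the same recurrence, and it has the same initial value. Hence $Z_M=X(\pi)=1$. This is $V_-=\sigma(V_+)=V_+$ modulo $s^M$, which proves Result 1.

### B. Photon-number moments

For an integer $q\ge1$, let $g_j=(j+q)^q$ and $r=\langle(N+q)^q\rangle^{1/2q}$. Only the drive and the pump change $r$. For Fock amplitudes $\psi_j$, Eq. (1) gives

$$
\left|\frac{d\,r^{2q}}{dt}\right|\le2|\beta|\sum_j\sqrt{j+1}\,(g_{j+1}-g_j)|\psi_j\psi_{j+1}|
+|P|\sum_j(j+2)(g_{j+2}-g_j)|\psi_j\psi_{j+2}|.
$$

For $l=1,2$, we use $g_{j+l}-g_j\le lq(j+l+q)^{q-1}$ and $[(j+l+q)/(j+q)]^{q/2}\le e^{l/2}$. The Cauchy–Schwarz and Jensen inequalities then bound the two sums by $q\sqrt e\,r^{2q-1}$ and $2qe\,r^{2q}$, respectively. Therefore, $|\dot r|\le\sqrt e\,|\beta|+e|P|r$. After a total time $t$ and drive area $\mathcal A=\int|\beta|dt$,

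$$
r\le e^{e|P|t}\left(r_{\rm initial}+\sqrt e\,\mathcal A\right).\tag{15}
$$

The same bound holds for backward evolution and for $sH_0$ with $0\le s\le1$. A displacement $D(\gamma)$ counts as an area $|\gamma|$ and no time.

These estimates hold uniformly for Fock-truncated Hamiltonians. By Duhamel's formula, the truncated evolutions converge, and the limit preserves the vectors whose photon-number moments are all finite. All manipulations below are performed on such vectors.

### C. Error bounds

Let $\psi=Q_n\psi$ be normalized. Both Hamiltonians in Eq. (3) have the form $H_0(a+\gamma)$ with $|\gamma|\le2|\alpha|$.

**Proof of Eq. (7).** Each $H_\pm$ raises the photon number by at most two, and $\|H_\pm Q_m\|\le E$ for $m\le n+2M-2$. The Dyson remainder after order $M-1$ is an ordered integral of a unitary times $H_\pm(t_M)\cdots H_\pm(t_1)\psi$. Its norm is at most $(ET)^M/M!$. The lower orders cancel in Eq. (4) by Result 1. The second inequality follows from Eq. (6) and $M!\ge(M/e)^M$.

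**Proof of Eq. (8).** Let $V_\pm(t',t)$ now be generated by $sH_\pm$, with $V_\pm=V_\pm(T,0)$. Then $\partial_sV_\pm=-iG^\pm V_\pm$, where

$$
G^\pm=\int_0^TV_\pm(T,t)H_\pm(t)V_\pm(T,t)^\dagger dt .
$$

Differentiating $V_-^\dagger V_+$ in $s$ gives

$$
\|(V_+-V_-)\psi\|_{s=1}\le\int_0^1\|(G^+-G^-)V_+\psi\|\,ds.\tag{16}
$$

Next, iterate the identity

$$
V(T,t)AV(T,t)^\dagger=A-is\int_t^TV(T,t')[H(t'),A]V(T,t')^\dagger dt',
$$

with $V=V_\pm$ and $H=H_\pm$. This expands $G^\pm$ into $\sum_{k=0}^{M-2}s^kG_k^\pm$ plus a remainder, where

$$
G_k^\pm=(-i)^k\int_{0<t_0<\dots<t_k<T}[H_\pm(t_k),\dots[H_\pm(t_1),H_\pm(t_0)]\dots].\tag{17}
$$

The remainder is the $k=M-1$ term, with its integrand conjugated by $V_\pm(T,t_{M-1})$. Since $G^\pm=i(\partial_sV_\pm)V_\pm^{-1}$, Result 1 implies $G_k^+=G_k^-$ for $k\le M-2$. Only the remainders contribute to Eq. (16).

In the remainders, the nested commutators act on $\varphi=V_\pm(T,t)^\dagger V_+\psi$. Returning to the frame of Eq. (1) expresses $\varphi$ through evolutions and displacements with total time at most $2T$. Their total area is at most $2(2M-1)|\alpha|+2|\alpha|=4M|\alpha|$. Take $q=2M+2\le3M$. As $|P|T\le1/20$, Eq. (15) gives

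$$
r(\varphi)\le e^{e/10}\left(\sqrt{n+3M}+4\sqrt e\,M|\alpha|\right)\le R.
$$

For a normal-ordered polynomial $A=\sum c_{jk}a^{\dagger j}a^k$, define $|A|_R=\sum|c_{jk}|R^{j+k}$. If its degree is at most $q$, then $\|A\varphi\|\le|A|_R$, because $\|a^{\dagger j}a^k\varphi\|\le\|(N+q)^{(j+k)/2}\varphi\|\le R^{j+k}$.

Since $2|\alpha|\le R/9$, the normal-ordered symbols of $H_\pm$ obey

$$
|H_\pm|_R\le2R^2\Omega,\qquad
|\partial H_\pm|_R\le\left(\tfrac{10}9\right)^3R\,\Omega,\qquad
|\partial^2H_\pm|_R\le\left(\tfrac{10}9\right)^2\Omega,
$$

where $\partial$ is either $\partial_a$ or $\partial_{a^\dagger}$. By Wick's theorem, the symbol of $[H_\pm,A]$ is

$$
\sum_{l=1}^2\frac1{l!}\left(\partial_a^lH_\pm\,\partial_{a^\dagger}^lA-\partial_a^lA\,\partial_{a^\dagger}^lH_\pm\right).
$$

If $A$ has degree at most $\nu\le R^2$, then $|\partial_a^lA|_R+|\partial_{a^\dagger}^lA|_R\le(\nu/R)^l|A|_R$. Hence

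$$
|[H_\pm,A]|_R\le\left[\left(\tfrac{10}9\right)^3+\tfrac12\left(\tfrac{10}9\right)^2\right]\nu\Omega|A|_R\le2\nu\Omega|A|_R .
$$

Each commutator raises the degree by at most two. Applying this bound with $\nu=4,6,\dots,2M$ bounds the nested commutator by $2R^2\Omega(4\Omega)^{M-1}M!$, and its degree is at most $q$. The integration region has volume $T^M/M!$. Each remainder therefore contributes at most $\frac12s^{M-1}R^2(4\Omega T)^M$ to the integrand of Eq. (16). This proves Eq. (8).

**Photon loss.** By Duhamel's formula, loss changes the final state in trace norm by at most $\kappa\int_0^T(\langle N\rangle+\langle N^2\rangle^{1/2})dt$, where the moments are those of the lossless evolution. Equation (15) bounds each term by $R^2$.

### D. Minimum duration and the single-pulse limit

Take $\Delta=P=0$, so that expanding in $s$ is the same as expanding in $K$. Suppose that $\varepsilon_n=O(K^M)$ for all $n$. At zeroth order, this forces the net displacement to be $-\alpha$. A polynomial in $a$ and $a^\dagger$ that annihilates every Fock state is zero, so the Dyson series of $V_\pm$ agree through order $M-1$. Thus, $G_k^+=G_k^-$ for $k\le M-2$.

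With $b=a-\alpha$, write $H_\pm=H_4\pm H_3(x)$ plus terms of degree at most two, where

$$
H_4=-\tfrac K2b^{\dagger2}b^2,\qquad H_3(x)=-K\left(x\,b^{\dagger2}b+x^*b^\dagger b^2\right).
$$

A term of degree $2k+3$ in Eq. (17) contains $H_3$ once and $H_4$ in every other position. Because $[H_4,H_4]=0$, the factor $H_3$ must occupy one of the two innermost positions, and these enter with opposite signs. Also, $[H_4,b^{\dagger j+1}b^j]=-Kb^{\dagger j+2}b^{j+1}$ plus terms of lower degree.

Integrating over the other times shows that the coefficient of $b^{\dagger k+2}b^{k+1}$ in $G_k^+-G_k^-$ is a nonzero multiple of $\int x\,p_k\,dt$. Here, $p_0=1$ and

$$
p_k(t)=\frac{(T-t)^k}{k!}-\frac{(t-t_{\rm s})(T-t)^{k-1}}{(k-1)!}\qquad(k\ge1),
$$

where $t_{\rm s}=0$ is the starting time. Each $p_k$ has degree exactly $k$. Consequently,

$$
\int x(t)\,t^k\,dt=0\qquad(k=0,\dots,M-2).\tag{18}
$$

**Part (b).** For any polynomial $p$ of degree at most $M-1$, Eq. (18) and integration by parts give $\alpha p(0)=-\int_0^T\dot x\,p\,dt$. Hence $|\alpha p(0)|\le B\int_0^T|p|\,dt$. Put $J=\lceil M/2\rceil$ and choose the squared Legendre kernel [20],

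$$
p(t)=\Big[\sum_{j=0}^{J-1}(2j+1)\,\mathrm P_j(1-2t/T)\Big]^2 .
$$

Its degree is $2J-2\le M-1$. It has $p(0)=J^4$ and, by orthogonality, $\int_0^Tp\,dt=TJ^2$. This proves Eq. (11).

**Part (a).** The correction replaces $V_+$ by $V_+e^{iH_0t_c}$. This is the propagator along a time contour that runs from $t_{\rm s}=t_c$ to $0$ with $x=\alpha$, and then from $0$ to $T$. The calculation above applies along this contour, with signed $dt$. If $\varepsilon_n=O(K^3)$ for all $n$, then Eq. (18) holds for $k=0,1$, and

$$
0=\int2(t-t_c)\,x\,dt=\alpha\int_0^Tw(t)(t-t_c)^2dt .
$$

This is impossible for a nonnegative function $w$ with unit integral.

### E. Causality bound

The argument follows the idea behind Bode's sensitivity bounds [21]. Let $\lambda=B/|\alpha|\ge\Delta_0$ and $y=2\lambda$. Let $\eta$ be the maximum of $|1-z(\Delta)/\alpha|$ on $[-\Delta_0,\Delta_0]$. We may assume $\eta\le1$.

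The function $z(\omega)$ is entire, and $|z(\omega)|\le B/\operatorname{Im}\omega$ in the upper half-plane. Define

$$
F(\omega)=\left(1-\frac{z(\omega)}\alpha\right)\frac{\omega^2-\Delta_0^2}{(\omega+iy)^2}.
$$

The last factor has modulus at most one in the closed upper half-plane. Thus, $|F|\le\eta$ on the segment $[-\Delta_0,\Delta_0]$. We also have $|F(iy)|\ge\frac12\cdot\frac14=\frac18$.

Let $\phi(\omega)$ be the angle that the segment subtends at $\omega$. It is harmonic and equals $\pi$ on the segment. Set $\phi_1=\arctan(\Delta_0/y)$, so that $\phi(iy)=2\phi_1$. On the circular arc $\phi=\phi_1$, the area formula for a triangle gives $|\omega^2-\Delta_0^2|\sin\phi_1=2\Delta_0\operatorname{Im}\omega$. On this arc, therefore,

$$
|F|\le1+\frac{2\lambda\Delta_0}{y^2\sin\phi_1}=1+\frac1{\cos\phi_1}<3 .
$$

The maximum principle for $\ln|F|$ between the segment and the arc yields

$$
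\tfrac18\le3\,(\eta/3)^{\phi_1/(\pi-\phi_1)}\le3\,(\eta/3)^{\phi_1/\pi}.
$$

Hence $\eta\ge3\cdot24^{-\pi/\phi_1}$. By concavity, $\phi_1\ge\arctan(1/2)\,\Delta_0/\lambda$. Since $\pi\ln24/\arctan(1/2)<22$, Eq. (12) follows.

The vectors $\Pi_z|0\rangle$ and $\Pi_\alpha|0\rangle$ are coherent states of amplitudes $2z$ and $2\alpha$. Therefore, $\varepsilon_0^2\ge2(1-e^{-2|z-\alpha|^2})\ge\min(1,|z-\alpha|^2)$, which completes Result 4.

For the train, integration by parts gives $z-\alpha=i\Delta\int_0^Tx\,e^{i\Delta t}dt$. The train obeys Eq. (18) by Result 1, and $|x|\le|\alpha|$. A Taylor expansion about $T/2$ then gives

$$
|z-\alpha|\le\frac{2|\alpha|(|\Delta|T/2)^M}{M!}\le2|\alpha|\left(\frac{eM\Delta_0\tau}{2}\right)^M.
$$

For rectangular pulses and $M=\lfloor2B/(e^2|\alpha|\Delta_0)\rfloor\ge2$, this is at most $2|\alpha|e^{-M}$.

**Data availability:** No experimental or numerical data were generated.
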